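\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\mm}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cP}{\mathcal P}
\newcommand{\hot}{\widehat\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Finitely determined potentials and the Calabi--Yau property}
\author{Claude}
\date{Autonomous unpublished manuscript}

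\begin{document}
\maketitle

\begin{abstract}
We prove that a finitely determined potential on a finite quiver, over a field of characteristic zero, is Jacobi-finite if and only if its Jacobian algebra has self-injective dimension at most two. We further prove that it is Jacobi-finite or $3$-Calabi--Yau whenever the Jacobian algebra is prime or has a group of automorphisms acting transitively on the vertices. No grading or growth condition is imposed, and the same results hold for generic potentials. In particular, a generic potential on a $2$-acyclic vertex-transitive quiver of valency at least four is $3$-Calabi--Yau. These results constrain a possible rigid potential that is not Jacobi-finite, but they do not decide whether one exists.
\end{abstract}

\section{Introduction}

Hua and Zhou \cite{HZ} showed that a quiver potential is determined by a finite jet exactly when its Jacobian algebra has a finite-dimensional trace space. They ask whether the algebra itself must then be finite dimensional. For rigid potentials in the sense of Derksen, Weyman and Zelevinsky \cite{DWZ}, they attribute this question to Iyama. The purpose of this paper is to find out what the finiteness of the trace space forces on the homological algebra of the Jacobian algebra.

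Throughout, $\Bbbk$ has characteristic zero, $Q$ is a finite quiver, and $\Phi$ is a formal potential on $Q$ of order at least two. We write $\Lambda=\Lambda(\Phi)$ for the complete Jacobian algebra, $\mm$ for its radical, $e_i$ for the vertex idempotents, and $\ell=\Bbbk Q_0=\Lambda/\mm$. By \cite[Theorem~1.1]{HZ}, $\Phi$ is \emph{finitely determined} if and only if $\Tr(\Lambda)=\Lambda/[\Lambda,\Lambda]$ is finite dimensional. It is \emph{rigid} if $\Tr(\Lambda)=\ell$, and \emph{Jacobi-finite} if $\dim\Lambda<\infty$. We call $\Phi$ \emph{$3$-Calabi--Yau} if the self-dual cotangent complex \eqref{eq:cotangent} is a resolution of $\Lambda$.

We call $\Phi$ \emph{generic} if $\Phi=\sum_c\lambda_cc$, where $c$ runs over all cycles of length at least three up to rotation and the $\lambda_c$ are algebraically independent over $\mathbb Q$. Finitely determined potentials and generic potentials are both \emph{isolated}: their Jacobian algebras have no formal one-parameter families of non-nilpotent representations (Definition~\ref{def:isolated} and Proposition~\ref{prop:isolated}). This is the only property of $\Phi$ that our three theorems use.

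Finite-dimensional Jacobian algebras have self-injective dimension at most one, by Amiot \cite{Am} and Keller and Reiten \cite{KR}. Our first result is a converse.

\begin{theorem}[Theorem~\ref{thm:gorenstein}]\label{thm:A}
Let $\Phi$ be finitely determined or generic. The following are equivalent:
\begin{enumerate}
\item $\Phi$ is Jacobi-finite.
\item The left module $\Lambda$ has injective dimension at most one.
\item $\Ext^3_\Lambda(\ell,\Lambda)=0$.
\end{enumerate}
\end{theorem}

Some hypothesis on $\Phi$ is needed, as the zero potential on a loop shows. The theorem says that an infinite-dimensional Jacobian algebra of a finitely determined potential has cohomology in degree three, as a $3$-Calabi--Yau algebra does. The next result gives conditions under which it is one.

\begin{theorem}[Theorem~\ref{thm:alternative}]\label{thm:B}
Let $\Phi$ be finitely determined or generic, and assume one of the following:
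\begin{enumerate}
\item every $\Lambda e_i$ is a faithful module, which holds if $\Lambda$ is prime;
\item a group of ring automorphisms of $\Lambda$ permutes the $e_i$ transitively.
\end{enumerate}
Then $\Phi$ is Jacobi-finite or $3$-Calabi--Yau.
\end{theorem}

It follows that a finitely determined potential which is not Jacobi-finite, and has as few vertices as possible, is $3$-Calabi--Yau or has nonzero socle on both sides (Corollary~\ref{cor:minimal}).

The theorem also produces Calabi--Yau algebras. Exactness of the cotangent complex was introduced as a criterion by Ginzburg \cite{Gi}. It has been studied for homogeneous potentials on one vertex by Berger and Solotar \cite{BS} and by Iyudu and Shkarin \cite{IS}. Chang and Tang \cite{CT} recently found $2$-acyclic quivers on which no potential is Jacobi-finite. For the vertex-transitive ones we obtain exactness without any homogeneity.

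\begin{corollary}[Corollary~\ref{cor:transitive}]
A generic potential on a vertex-transitive quiver is Jacobi-finite or $3$-Calabi--Yau. It is $3$-Calabi--Yau if, in addition, the quiver is $2$-acyclic and at least four arrows leave each vertex.
\end{corollary}

The alternative of Theorem~\ref{thm:B} fails for general isolated potentials (Example~\ref{ex:source}). Part of it survives under a mild chain condition. The \emph{right socle series} of $\Lambda$ is the ascending chain of ideals $\{u\in\Lambda:u\mm^n=0\}$.

\begin{theorem}[Theorem~\ref{thm:module}]\label{thm:C}
Let $\Phi$ be finitely determined or generic, and suppose that the right socle series of $\Lambda$ terminates. Then $\Phi$ is Jacobi-finite, or there is a nonzero finite-dimensional module $Y$ of projective dimension three such that
\[
\Ext^3_\Lambda(Y,X)\cong\Hom_\Lambda(X,Y)^*,\qquad
\Ext^2_\Lambda(Y,X)\cong\Ext^1_\Lambda(X,Y)^*
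\]
for all finite-dimensional modules $X$.
\end{theorem}

All three theorems are proved by studying the ring of germs
\[
A=\varinjlim_n\Hom_\Lambda(\mm^n,\Lambda).
\]
This is a classical ring of quotients. For path algebras the construction gives Leavitt path algebras \cite{AS}. The proofs have two independent parts. First, self-duality translates homological properties of $\Lambda$ into properties of $A$: the space $\Ext^3_\Lambda(\ell,\Lambda)$ is dual to $A/A\mm$, and $\Phi$ is $3$-Calabi--Yau exactly when no $e_i$ lies in $\mm A$. Second, for isolated $\Phi$, any finitely many germs preserve a common open ideal of $\Lambda$ (Theorem~\ref{thm:invariant}). This yields a Nakayama lemma for $A$.

To find the open ideal, we use the germs to deform $\Lambda/\mm^n$ over a free algebra and then specialize to generic matrices. The characters of this deformation are residues in the sense of Tate \cite{Ta}, which suggested the construction. Theorem~\ref{thm:B} has an analogue in group theory, namely the alternative for pro-$p$ completions of three-dimensional Poincar\'e duality groups \cite{KZ,HK}.

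We do not settle either part of \cite[Question~1.3]{HZ}. By Corollary~\ref{cor:minimal}, negative answers to both of the following would show that every finitely determined potential is Jacobi-finite.

\begin{question}
\begin{enumerate}
\item Can a $3$-Calabi--Yau potential be finitely determined?
\item Can a finitely determined potential that is not Jacobi-finite, but whose restrictions to all proper full subquivers are, have a Jacobian algebra with nonzero socle?
\end{enumerate}
\end{question}

Section~\ref{sec:prelim} recalls the cotangent complex and introduces isolated potentials. Section~\ref{sec:germs} relates the ring of germs to the homological algebra of $\Lambda$. Section~\ref{sec:invariant} constructs invariant open ideals and proves Theorem~\ref{thm:A}. Sections~\ref{sec:alternative} and~\ref{sec:modules} prove Theorems~\ref{thm:B} and~\ref{thm:C}. Paths compose from right to left. Modules are left modules unless stated otherwise, and $\Ext$ and $\Tor$ are taken in the category of all modules.

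\section{Preliminaries}\label{sec:prelim}

We first fix notation and record the formal properties of the cotangent complex. We then verify that the potentials of the introduction are isolated.

\subsection{The cotangent complex}

Each $\mm^n$ is finitely generated as a left ideal and as a right ideal. Every finite-dimensional module is killed by a power of $\mm$. Finitely generated submodules of $\Lambda^k$ are closed, and a closed subspace of finite codimension in a pseudo-compact space is open \cite[Section~2.2]{HZ}. We write $S_i$ for the simple module at $i$ and $(-)^*$ for the $\Bbbk$-dual, and put
\[
X_n=\Lambda/\mm^n,\qquad \Lambda^\vee=\bigcup_nX_n^*.
\]
Thus $\Lambda^\vee$ is a bimodule with $(\Lambda^\vee)^*=\Lambda$. For a two-sided ideal $\mathfrak b$,
\begin{equation}\label{eq:perp}
(\mathfrak b\Lambda^\vee)^\perp=\{u\in\Lambda:u\mathfrak b=0\}.
\end{equation}

Let $V$ be the span of the arrows. The \emph{cotangent complex} of $\Phi$ is
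\begin{equation}\label{eq:cotangent}
\cP:\quad
\Lambda\hot_\ell\Lambda\xrightarrow{d_3}
\Lambda\hot_\ell V^*\hot_\ell\Lambda\xrightarrow{d_2}
\Lambda\hot_\ell V\hot_\ell\Lambda\xrightarrow{d_1}
\Lambda\hot_\ell\Lambda,
\end{equation}
in homological degrees $3,2,1,0$. Here $d_1(1\otimes a\otimes1)=a\otimes1-1\otimes a$, the map $d_2$ is the Hessian of $\Phi$, and $d_3$ is dual to $d_1$. The complex is self-dual by the symmetry of the Hessian. Its terms in degrees at most two form the standard presentation of $\Lambda$, so $H_0(\cP)=\Lambda$ and $H_1(\cP)=0$. See \cite[Section~5]{Gi}, and \cite[Section~3]{BIRS} for the one-sided complexes in the complete setting.

Let $M$ be a right module and $N$ a left module, at least one of them finite dimensional. Put
\[
H_j(M,N)=H_j(M\otimes_\Lambda\cP\otimes_\Lambda N).
\]
The terms of this complex are ordinary tensor products over $\ell$, so there are long exact sequences in both variables. The presentation of $\Lambda$ splits on either side. Hence, for finite-dimensional $M$ and $Y$,
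\begin{equation}\label{eq:low}
H_0(M,\Lambda)=M,\quad H_0(\Lambda,Y)=Y,\quad H_1(M,\Lambda)=0=H_1(\Lambda,Y).
\end{equation}
In particular, $H_2(-,\Lambda)$ and $H_2(\Lambda,-)$ are right exact on finite-dimensional modules.

For finite-dimensional $X$, self-duality identifies $\Hom_\Lambda(\cP\otimes_\Lambda X,N)$ with $X^*\otimes_\Lambda\cP\otimes_\Lambda N$, exchanging degrees $j$ and $3-j$. By \eqref{eq:low}, the terms of $\cP\otimes_\Lambda X$ in degrees at most two begin a projective resolution of $X$. We obtain natural identifications and an inclusion
\begin{equation}\label{eq:duality}
\Hom_\Lambda(X,N)=H_3(X^*,N),\quad
\Ext^1_\Lambda(X,N)=H_2(X^*,N),\quad
\Ext^2_\Lambda(X,N)\subseteq H_1(X^*,N).
\end{equation}
The same holds with left and right exchanged.

Homology commutes with inverse limits of finite-dimensional complexes, and $\cP=\varprojlim\cP\otimes_\Lambda X_n$. By induction on length, $\Phi$ is therefore $3$-Calabi--Yau if and only if
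\begin{equation}\label{eq:cy}
H_2(\Lambda,\ell)=0=H_3(\Lambda,\ell).
\end{equation}

\subsection{Isolated potentials}

\begin{definition}\label{def:isolated}
The potential $\Phi$ is \emph{isolated} if, for every field extension $K/\Bbbk$, every $r\geq1$, and every continuous homomorphism $\rho:\Lambda\to M_r(K[[s]])$, all elements of $\rho(\mm)$ are nilpotent.
\end{definition}

\begin{prop}\label{prop:isolated}
Finitely determined potentials and generic potentials are isolated.
\end{prop}

\begin{proof}
Let $\rho$ be as in the definition. It suffices to show that $\tr\rho$ vanishes on some $\mm^N$. Indeed, then $\tr\rho(x)^j=0$ for $x\in\mm$ and $j\geq N$, so $\rho(x)$ is nilpotent in characteristic zero. If $\Phi$ is finitely determined, then $\mm^N\subseteq[\Lambda,\Lambda]$ for some $N$ by \cite[Proposition~3.1]{HZ}.

Suppose that $\Phi$ is generic, and put $w=\sum_c\lambda_c\tr\rho(c)\in K[[s]]$. Every continuous derivation $\theta$ of the ring $K[[s]]$ satisfies
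\[
\theta(w)=\sum_c\theta(\lambda_c)\tr\rho(c)+\sum_{a\in Q_1}\tr\bigl(\theta(\rho(a))\,\rho(\partial_a\Phi)\bigr)
=\sum_c\theta(\lambda_c)\tr\rho(c).
\]
Taking $\theta=d/ds$ shows that $w$ is constant. By continuity each $\rho(c)$ is nilpotent modulo $s$, so $w=0$. Now extend $\partial/\partial\lambda_c$ to a derivation of $K$ and let it act on coefficients. The formula gives $\tr\rho(c)=0$. Thus $\tr\rho$ vanishes on $\mm^3$.
\end{proof}

\section{The ring of germs}\label{sec:germs}

In this section $\Phi$ is arbitrary. We express the homological conditions of Theorems~\ref{thm:A} and~\ref{thm:B} in terms of one ring.

We write left-linear maps on the right of their arguments. Such a map $a:\mm^n\to\Lambda$ sends $\mm^{n+j}$ into $\mm^j$. Composition therefore makes
\[
A=\varinjlim_n\Hom_\Lambda(\mm^n,\Lambda)
\]
a ring, whose elements we call \emph{germs}. Right multiplication defines a homomorphism $\Lambda\to A$, with kernel $\{u:\mm^nu=0\text{ for some }n\}$. If $u$ lies in the domain of $a$, the product $ua$ in $A$ is the image of the value of $a$ at $u$. In formulas that take place in $A$, subsets of $\Lambda$ stand for their images.

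\begin{prop}\label{prop:ext3}
There is an isomorphism $\Ext^3_\Lambda(\ell,\Lambda)\cong(A/A\mm)^*$.
\end{prop}

\begin{proof}
Since $\Lambda=(\Lambda^\vee)^*$, the left side is dual to
$\Tor_3^\Lambda(\Lambda^\vee,\ell)=\varinjlim\Tor_3^\Lambda(X_n^*,\ell)$.
Put $E^\bullet=\Hom_\Lambda(\cP\otimes_\Lambda X_n,\Lambda)$. By self-duality and \eqref{eq:low}, there is an exact sequence
\[
0\longrightarrow\Hom_\Lambda(K_n,\Lambda)\longrightarrow E^1\longrightarrow E^2\longrightarrow E^3\longrightarrow X_n^*\longrightarrow0,
\]
where $K_n=\ker(\Lambda\otimes_\ell X_n\to X_n)$ and the $E^j$ are projective right modules. As $\Hom_\Lambda(K_n,\ell)$ is a subspace of $E^1\otimes_\Lambda\ell$, we get
\[
\Tor_3^\Lambda(X_n^*,\ell)=\ker\bigl(\Hom_\Lambda(K_n,\Lambda)\otimes_\Lambda\ell\to\Hom_\Lambda(K_n,\ell)\bigr).
\]
The inclusion $\mm^n\to K_n$, $y\mapsto y\otimes1$, has the finitely generated projective cokernel $\Lambda\otimes_\ell(X_n/\ell)$. For such a projective module the displayed map is bijective. Restriction thus gives isomorphisms, compatible with $n$,
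\[
\Tor_3^\Lambda(X_n^*,\ell)\cong\ker\bigl(\Hom_\Lambda(\mm^n,\Lambda)\otimes_\Lambda\ell\to\Hom_\Lambda(\mm^n,\ell)\bigr).
\]
The transition maps on $\Hom_\Lambda(\mm^n,\ell)$ are zero. Hence the colimit is $A\otimes_\Lambda\ell=A/A\mm$.
\end{proof}

The quotient of $A$ on the other side detects the Calabi--Yau property.

\begin{prop}\label{prop:cy}
The potential $\Phi$ is $3$-Calabi--Yau if and only if $e_i\notin\mm A$ for every vertex $i$.
\end{prop}

The proof requires two lemmas.

\begin{lemma}\label{lem:saturated}
We have $\Ext^1_\Lambda(X,A)=0$ for every finite-dimensional module $X$.
\end{lemma}

\begin{proof}
It suffices to treat $X=\ell$, that is, to extend a left-linear map $f:\mm\to A$ to $\Lambda$. For each arrow $x$, represent its image under $f$ by a map $f_x=e_{t(x)}f_x:\mm^n\to\Lambda$. Define
\[
g:\mm^n\otimes_\ell V\longrightarrow\Lambda,\qquad y\otimes x\longmapsto yf_x.
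\]
The kernel $Z$ of $\Lambda\otimes_\ell V\to\mm$ is finitely generated, by \eqref{eq:low}. Each generator $\sum z_x\otimes x$ satisfies $\sum z_xf_x=0$ in $A$. After increasing $n$, we may therefore assume that $g$ kills $\mm^nZ$.

This submodule is closed and has finite codimension in $Z$, so it contains $Z\cap(\mm^N\otimes_\ell V)$ for some $N\geq n$. Thus $g$ induces a map $a:\mm^{N+1}\to\Lambda$ with $(yx)a=yf_x$ for $y\in\mm^N$. In $A$ this reads $xa=f_x$, so $1\mapsto a$ extends $f$.
\end{proof}

\begin{lemma}\label{lem:quotients}
If a finite-dimensional $\Lambda$-module $Y$ is a quotient of $A^k$ for some $k$, then $H_2(\Lambda,Y)=0$.
\end{lemma}

\begin{proof}
Choose a map $\Lambda^h\to A^k$ whose composite to $Y$ is surjective, and fix $n$. By Lemma~\ref{lem:saturated} and \eqref{eq:duality}, $H_2(X_n,A^k)=0$. Hence
\begin{equation}\label{eq:zero}
H_2(X_n,\Lambda^h)\longrightarrow H_2(X_n,Y)\quad\text{is zero.}
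\end{equation}
Let $\omega\in H_2(\Lambda,Y)$ have image $\omega_n\in H_2(X_n,Y)$. By right exactness, $\omega$ lifts to $H_2(\Lambda,X_p^h)$ for all large $p$. So $\omega_n$ lifts to $H_2(X_n,X_p^h)$ for all large $p$. These spaces are finite dimensional, so $\omega_n$ lifts to their inverse limit $H_2(X_n,\Lambda^h)$. By \eqref{eq:zero}, $\omega_n=0$. Since $H_2(\Lambda,Y)=\varprojlim H_2(X_n,Y)$, we conclude that $\omega=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cy}]
If $\cP$ is a resolution, then $\Hom_\Lambda(X_n,\Lambda)$ and $\Ext^1_\Lambda(X_n,\Lambda)$ vanish by \eqref{eq:duality}. Thus $A=\Lambda$, and the condition holds.

Conversely, suppose that no $e_i$ lies in $\mm A$. Then every $S_i$ is a quotient of $A$, and Lemma~\ref{lem:quotients} gives $H_2(\Lambda,\ell)=0$. Consequently $\Ext^1(M,\Lambda)=0$ for all finite-dimensional right modules $M$. By \eqref{eq:cy}, it remains to exclude an embedding of right modules $S_j^*\to\Lambda$.

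Such an embedding extends step by step to a map
\[
I=\bigcup_n(X_ne_j)^*\longrightarrow\Lambda.
\]
As $\bigcap_k\mm^k=0$, we have $S_j^*\not\subseteq I\mm^k$ for some $k$. The annihilator of $I\mm^k$ in $I^*=\Lambda e_j$ is $\{y:\mm^ky=0\}$. It therefore contains an element outside $\mm e_j$, which generates $\Lambda e_j$. Hence $\mm^ke_j=0$. But then $e_j$ is zero in $A$, a contradiction.
\end{proof}

We shall also need to know how $A$ is generated over $\Lambda$.

\begin{lemma}\label{lem:generation}
Let $\fa$ and $\mathfrak b$ be two-sided ideals of $\Lambda$. If $\fa\Lambda^\vee\subseteq\mathfrak b\Lambda^\vee$, then $\fa A\subseteq\Lambda+\mathfrak bA$.
\end{lemma}

\begin{proof}
It suffices to show that the cokernel $T$ of $\Lambda\to A$ is a sum of homomorphic images of the left module $\Lambda^\vee$. Put $G=H_2(-,\Lambda)$. Then
\[
T=\varinjlim\Ext^1_\Lambda(X_n,\Lambda)=\varinjlim G(X_n^*),
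\]
and the left action on $T$ comes from the left action on the $X_n^*$. An element $\varphi\in X_n^*$ defines a right-linear map $X_n\to X_n^*$ with $1\mapsto\varphi$. For $g\in\varprojlim G(X_n)$, let $[\varphi,g]\in T$ be the image of $g$ under the induced map. For fixed $g$, the assignment $\varphi\mapsto[\varphi,g]$ is a left-linear map $\Lambda^\vee\to T$.

Since $G$ is right exact, the maps $G(X_{n+1})\to G(X_n)$ are surjective. So is the map induced by a surjection $X_n^h\to X_n^*$. Hence the elements $[\varphi,g]$ span $T$.
\end{proof}

\section{Invariant ideals and Jacobi-finiteness}\label{sec:invariant}

For $\Lambda=\Bbbk[[x]]$ the ring of germs is $\Bbbk((x))$, and the germ $x^{-1}$ preserves no open ideal. We show that this cannot happen for an isolated potential, even for several germs at once.

\begin{theorem}\label{thm:invariant}
Let $\Phi$ be isolated, and let $a_1,\ldots,a_q:\mm^n\to\Lambda$ be left-linear maps. There is an open two-sided ideal $\cc\subseteq\mm^n$ such that $\cc a_i\subseteq\cc$ for all $i$.
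\end{theorem}

The following lemma supplies a nilpotency bound that is independent of the number of deformation parameters.

\begin{lemma}\label{lem:free}
Let $\Phi$ be isolated and $R=\Bbbk\langle\langle\eta_1,\ldots,\eta_q\rangle\rangle$. Every continuous homomorphism $\rho:\Lambda\to M_r(R)$ kills $\mm^r$.
\end{lemma}

\begin{proof}
Let $\xi_1,\ldots,\xi_q$ be $w\times w$ matrices with independent indeterminate entries, and let $K$ be the field these entries generate over $\Bbbk$. By Amitsur's theorem, the $\xi_i$ lie in a division subring $D\subseteq M_w(K)$ containing $\Bbbk$; see \cite[Section~3.2]{Ro}. Substituting $s\xi_i$ for $\eta_i$ gives a continuous homomorphism
\[
\rho_w:\Lambda\longrightarrow M_r(D[[s]])\subseteq M_{rw}(K[[s]]).
\]
By hypothesis $\rho_w(\mm)$ consists of nilpotent matrices. A multiplicatively closed set of nilpotent matrices over a field is nilpotent, by Levitzki's theorem \cite[Section~2.1]{RR}.

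Now let $\rho_w(\mm)$ act on the $r$-dimensional right vector space over the division ring $D((s))$. The subspaces spanned by the images of its powers decrease strictly until they vanish. Hence $\rho_w(\mm^r)=0$ for every $w$.

For $y\in\mm^r$, each homogeneous component of each entry of $\rho(y)$ is thus a polynomial identity for matrices of all sizes. Only the zero polynomial has this property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
Enlarge the list $a_1,\ldots,a_q$ so that it includes right multiplication by each vertex and each arrow. For a vector space $L$, let $L\hot R$ be the space of formal sums $\sum_vz_v\otimes v$, where $v$ runs over the words in the $\eta_i$. Define a map of $\Lambda$--$R$-bimodules
\[
\psi:\mm^n\hot R\longrightarrow\Lambda\hot R,\qquad
z\otimes v\longmapsto z\otimes v-\sum_iza_i\otimes\eta_iv.
\]
Choose a vector-space complement $U$ to $\mm^n$ in $\Lambda$, and put $r=\dim U$. The inclusion of $U\otimes R$ and the map $\psi$ together give a map
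\[
(U\otimes R)\oplus(\mm^n\hot R)\longrightarrow\Lambda\hot R.
\]
It is unitriangular with respect to word length, and hence bijective. So $\operatorname{coker}\psi$ is a free right $R$-module of rank $r$, and the left action of $\Lambda$ defines $\rho:\Lambda\to M_r(R)$. Modulo the $\eta_i$ this representation is $X_n$. Thus the entries of $\rho(\mm^n)$ have no constant term, and $\rho$ is continuous. By Lemma~\ref{lem:free}, $\rho(\mm^r)=0$.

Let $y\in\mm^r$. Since $y$ kills the class of $1\otimes1$, we can write $y\otimes1=\psi(\sum_vz_v\otimes v)$ with every $z_v\in\mm^n$. Comparing coefficients gives
\[
z_1=y,\qquad z_{\eta_iv}=z_va_i.
\]
Hence $y$ and all its iterates $ya_{i_1}\cdots a_{i_k}$ are defined and lie in $\mm^n$.

Let $\cc$ be the set of all elements with this property. It is a left ideal, it is stable under the $a_i$, and it contains $\mm^r$. It is also stable under right multiplication by vertices and arrows, so it is a right ideal.
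\end{proof}

The theorem lets us apply Nakayama's argument to $A$, although $A$ need not be finitely generated or separated as a $\Lambda$-module.

\begin{corollary}\label{cor:nakayama}
Let $\Phi$ be isolated.
\begin{enumerate}
\item If $A\mm=A$, then $\Phi$ is Jacobi-finite.
\item Let $\fa\subseteq\Lambda$ be a finitely generated right ideal such that $\fa\subseteq\mm\fa A$ in $A$. Then $\mm^d\fa=0$ in $\Lambda$ for some $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), write $1=\sum a_ix_i$ with $x_i\in\mm$. Choose $n$ so that this is an identity of maps on $\mm^n$, and take $\cc$ as in Theorem~\ref{thm:invariant}. For $y\in\cc$ we have $y=\sum(ya_i)x_i\in\cc\mm$. Thus $\cc\subseteq\bigcap_k\cc\mm^k=0$. As $\cc$ is open, $\Lambda$ is finite dimensional.

For (2), let $p_1,\ldots,p_h$ generate $\fa$. In $A$, each $p_j$ is a finite sum of terms $xp_lb$ with $x\in\mm$ and $b\in A$. Choose $n$ so that these identities hold on $\mm^n$. Take $\cc\subseteq\mm^n$ stable under the germs $b$ that occur, and choose $d$ with $\mm^d\subseteq\cc$.

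Let $y\in\mm^d$. Substituting $k$ times expresses $yp_j$ as a sum of terms $(y'p_l)b_1\cdots b_k$ with $y'\in\mm^{d+k}\subseteq\mm^k\cc$. By left-linearity, all these terms lie in $\mm^k\cc$. Since $k$ is arbitrary, $yp_j=0$.
\end{proof}

\begin{theorem}\label{thm:gorenstein}
For an isolated potential $\Phi$, the following are equivalent:
\begin{enumerate}
\item $\Phi$ is Jacobi-finite.
\item The left module $\Lambda$ has injective dimension at most one.
\item $\Ext^3_\Lambda(\ell,\Lambda)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:low} and \eqref{eq:duality}, we always have $\Ext^2_\Lambda(\ell,\Lambda)=0$. For finite-dimensional $\Lambda$ this gives (2). Clearly (2) implies (3). If (3) holds, then $A=A\mm$ by Proposition~\ref{prop:ext3}, and Corollary~\ref{cor:nakayama}(1) gives (1).
\end{proof}

\section{The Calabi--Yau alternative}\label{sec:alternative}

If $\Phi$ is isolated and not Jacobi-finite, Corollary~\ref{cor:nakayama}(2) with $\fa=\Lambda$ shows that some vertex lies outside $\mm A$. Proposition~\ref{prop:cy} asks for this at every vertex. We give two situations in which it follows, and then turn to applications.

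\begin{theorem}\label{thm:alternative}
Let $\Phi$ be isolated and not Jacobi-finite. Then $\Phi$ is $3$-Calabi--Yau under either of the following hypotheses:
\begin{enumerate}
\item every $\Lambda e_i$ is faithful;
\item a group of ring automorphisms of $\Lambda$ permutes the $e_i$ transitively.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1) and fix $i$. By \eqref{eq:perp}, faithfulness of $\Lambda e_i$ means that $\Lambda e_i\Lambda^\vee=\Lambda^\vee$. Lemma~\ref{lem:generation} then gives
\[
A=\Lambda+\Lambda e_iA.
\]
Suppose that $e_i\in\mm A=\mm+\mm e_iA$. Multiplying on the right by $e_i$ yields $e_i\in\mm e_iA$. Corollary~\ref{cor:nakayama}(2), with $\fa=e_i\Lambda$, shows that some $\mm^d$ kills $\Lambda e_i$. By faithfulness $\mm^d=0$, contrary to assumption. Thus no $e_i$ lies in $\mm A$, and Proposition~\ref{prop:cy} applies.

Assume (2). A ring automorphism preserves the radical $\mm$, and so acts on $A$. The set of vertices outside $\mm A$ is therefore invariant under the group. It is nonempty, so it is all of $Q_0$, and Proposition~\ref{prop:cy} applies again.
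\end{proof}

\begin{corollary}\label{cor:minimal}
Let $\Phi$ be finitely determined, respectively rigid, and not Jacobi-finite. Choose a minimal full subquiver on which the restriction $\Psi$ of $\Phi$ is not Jacobi-finite. Then $\Psi$ is finitely determined, respectively rigid. Moreover, either $\Psi$ is $3$-Calabi--Yau, or the left and right socles of $\Lambda(\Psi)$ are both nonzero.
\end{corollary}

\begin{proof}
Deleting a vertex $i$ replaces $\Lambda$ by $\Lambda/\overline{\Lambda e_i\Lambda}$, and the trace space by a quotient. This proves the first assertion, so we may assume $\Psi=\Phi$.

By minimality, each $\overline{\Lambda e_i\Lambda}$ contains a power of $\mm$. An element $u$ with $u\Lambda e_i=0$ thus satisfies $u\mm^c=0$ for some $c$. If the right socle vanishes, then $u=0$, and Theorem~\ref{thm:alternative}(1) applies. For the left socle, pass to the opposite quiver.
\end{proof}

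\begin{corollary}\label{cor:transitive}
Suppose that the automorphism group of $Q$ acts transitively on $Q_0$.
\begin{enumerate}
\item If $\Bbbk$ is algebraically closed, a rigid potential on $Q$ is Jacobi-finite or $3$-Calabi--Yau.
\item A generic potential on $Q$ is Jacobi-finite or $3$-Calabi--Yau.
\item If $Q$ is $2$-acyclic and at least four arrows leave each vertex, a generic potential on $Q$ is $3$-Calabi--Yau.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $g$ be an automorphism of $Q$. In (1), $g(\Phi)$ is rigid, and hence right equivalent to $\Phi$ by \cite[Theorem~1.2]{HZ}. Composing $g$ with a right equivalence gives an automorphism of $\Lambda$ that permutes the vertices as $g$ does. Now apply Theorem~\ref{thm:alternative}(2).

For (2), first take $\Bbbk$ to be the field generated over $\mathbb Q$ by the $\lambda_c$. Let $g$ act on it by $\lambda_c\mapsto\lambda_{g(c)}$. The resulting semilinear automorphism of the complete path algebra fixes $\Phi$, so it induces a ring automorphism of $\Lambda$. Proposition~\ref{prop:isolated} and Theorem~\ref{thm:alternative}(2) give the assertion over this field.

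Both alternatives persist under field extension. Jacobi-finiteness means that the numbers $\dim X_n$ are bounded. Condition \eqref{eq:cy} means that, for $j=2,3$ and each $n$, the map $H_j(X_N,\ell)\to H_j(X_n,\ell)$ is zero for large $N$. These finite-dimensional data commute with extension of scalars.

Finally, by \cite[Theorem~1.3]{CT}, a $2$-acyclic quiver with exactly $d\geq4$ arrows entering and leaving every vertex has no Jacobi-finite potential. So (3) follows from (2).
\end{proof}

\begin{example}\label{ex:source}\normalfont
Let $\Phi$ be the cubic potential, on three loops at a vertex $1$, of a Sklyanin algebra whose translation has infinite order. Over any extension field, the only finite-dimensional simple module of this algebra is the trivial one \cite{ATV}; see also \cite{Wa}. Hence $\Phi$ is isolated and not Jacobi-finite.

Add a vertex $0$ and an arrow $0\to1$, keeping the same potential. It is still isolated and not Jacobi-finite. However, $e_0\mm=0$, so $H_3(\Lambda,S_0)\neq0$ and $\Phi$ is not $3$-Calabi--Yau. Thus hypotheses (1) and (2) of Theorem~\ref{thm:alternative} cannot both be dropped.
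\end{example}

\section{Calabi--Yau modules}\label{sec:modules}

In Example~\ref{ex:source} the right socle is infinite dimensional, but the socle series stops after one step. We show that, whenever it stops, the cotangent complex still resolves some finite-dimensional module. The module will be found among the modules over $A$.

\begin{theorem}\label{thm:module}
Let $\Phi$ be isolated and not Jacobi-finite, and suppose that the right socle series of $\Lambda$ terminates. Then there is a nonzero finite-dimensional module $Y$ for which $\cP\otimes_\Lambda Y$ is a projective resolution. It has projective dimension three, and
\[
\Ext^3_\Lambda(Y,X)\cong\Hom_\Lambda(X,Y)^*,\qquad
\Ext^2_\Lambda(Y,X)\cong\Ext^1_\Lambda(X,Y)^*
\]
for all finite-dimensional modules $X$.
\end{theorem}

Keep these hypotheses, and choose $c$ such that $u\mm^N=0$ implies $u\mm^c=0$. By \eqref{eq:perp}, $\mm^c\Lambda^\vee=\mm^N\Lambda^\vee$ for all $N\geq c$. Lemma~\ref{lem:generation} gives
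\begin{equation}\label{eq:bounded}
\mm^cA\subseteq\Lambda+\mm^NA\qquad(N\geq0).
\end{equation}

\begin{lemma}\label{lem:many}
No power of $\mm$ kills all finite-dimensional $A$-modules.
\end{lemma}

\begin{proof}
We first show that, for every $k$,
\begin{equation}\label{eq:proper}
\mm^k\not\subseteq A\mm^{k+c+1}A.
\end{equation}
Suppose otherwise. Each path of length $k$ is then a finite sum of terms $axb$ with $a,b\in A$ and $x\in\mm^{k+c+1}$. By \eqref{eq:bounded}, $xb\in\mm^{k+1}+\mm^NA$ for every $N$. Take an open ideal $\cc$ stable under the finitely many left factors $a$. Then, in $A$,
\[
\cc\mm^k\subseteq\cc\mm^{k+1}+\mm^NA.
\]
As $\mm^NA$ is a right ideal, iteration gives $\cc\mm^k\subseteq\mm^NA$ for all $N$. Choose $d$ with $\mm^d\subseteq\cc\mm^k$. Then $\mm^d\subseteq\mm^{d+1}A$, and Corollary~\ref{cor:nakayama}(2) makes $\mm$ nilpotent. This contradiction proves \eqref{eq:proper}.

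Now let $k\geq c$, and let $M$ be the image of $\mm^cA$ in $A/A\mm^{k+c+1}A$. It is a right $A$-module. By \eqref{eq:bounded} it lies in the image of $\Lambda$, so it is finite dimensional. By \eqref{eq:proper}, $M\mm^{k-c}\neq0$. Thus $M^*$ is a finite-dimensional left $A$-module that is not killed by $\mm^{k-c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:module}]
By Lemma~\ref{lem:quotients}, $H_2(\Lambda,-)$ vanishes on finite-dimensional $A$-modules. Hence $H_3(\Lambda,-)$ is exact on them. We claim that it vanishes on some simple finite-dimensional $A$-module. Suppose not.

For a finite-dimensional $A$-module $Y$, let $Y_0\subseteq Y$ be the span of the images of all elements of
\[
H_3(\Lambda,Y)=\Hom_{\Lambda^{\mathrm{op}}}(Y^*,\Lambda)=\Hom_\Lambda(\Lambda^\vee,Y).
\]
Since $\mm^c\Lambda^\vee=\mm^N\Lambda^\vee$ for large $N$, we have $\mm^cY_0=0$. By exactness and our supposition, $Y_0$ has nonzero image in every simple quotient of the $A$-module $Y$. Hence $Y=AY_0$. Taking $N$ large in \eqref{eq:bounded} gives $\mm^cY\subseteq\Lambda Y_0$, and so $\mm^{2c}Y=0$. This contradicts Lemma~\ref{lem:many} and proves the claim.

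We have found $Y\neq0$ with $H_2(\Lambda,Y)=H_3(\Lambda,Y)=0$. By \eqref{eq:low}, $\cP\otimes_\Lambda Y$ is a projective resolution of $Y$. For finite-dimensional $X$, self-duality identifies $\Hom_\Lambda(\cP\otimes_\Lambda Y,X)$ with the $\Bbbk$-dual of $\Hom_\Lambda(\cP\otimes_\Lambda X,Y)$, exchanging degrees $j$ and $3-j$. The latter complex computes $\Hom_\Lambda(X,Y)$ and $\Ext^1_\Lambda(X,Y)$ in degrees zero and one. This gives the two isomorphisms. In particular $\Ext^3_\Lambda(Y,Y)\neq0$, so $Y$ has projective dimension three.
\end{proof}

\end{document}
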